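\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,indentfirst,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Problem}
\newtheorem{claim}{Claim}[section]
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Stars are Ramsey-extremal among sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with chromatic number $k+1\ge2$ and chromatic surplus $s$. A connected graph $G$ of order $n$ is $H$-good if $r(G,H)=k(n-1)+s$. Burr and Faudree (1993) considered the problem of deciding for which $H$ all large trees are $H$-good, and solved it for $s=1$. We show that for every $H$ there are $\epsilon,\alpha>0$ such that
$$r(G,H)\le r(K_{1,n-1},H)$$
for every large connected graph $G$ with $n$ vertices and at most $n+\epsilon n^{\alpha}$ edges, and we characterize the possible exponents $\alpha$. Hence, whatever the surplus, all large trees are $H$-good if and only if all large stars are. Moreover, such a graph $G$ is $H$-good unless some $s$ of its vertices are together adjacent to $(1-o(1))n$ leaves. Finally, if all stars of order at least $m_0$ are $H$-good, then so are all trees of order at least $Cm_0$, where $C$ depends only on $k$.

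\vskip 2mm
\noindent{\bf Keywords}: Ramsey number, Ramsey goodness, sparse graph, tree, star
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which no red-blue coloring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. Throughout, $H$ has chromatic number $k+1\ge2$. Its \emph{chromatic surplus} $s=s(H)$ is the minimum order of a color class over all proper $(k+1)$-colorings of $H$. By taking $kK_{n-1}\cup K_{s-1}$ as the red graph, Burr~\cite{Burr} showed that every connected graph $G$ of order $n\ge s$ satisfies
\begin{equation}\label{lower}
r(G,H)\ge k(n-1)+s.
\end{equation}

When \eqref{lower} is an equality, $G$ is called \emph{$H$-good}. The model result is the following.

\begin{thm}[Chv\'atal~\cite{Chvatal}]\label{Chv}
Every tree is $K_m$-good for every $m\ge2$.
\end{thm}

This does not extend to all graphs $H$. For example, large stars are not $C_4$-good~\cite{BEFRS89}. In 1993, Burr and Faudree studied the graphs to which it does extend, and found all those of surplus one. Below, $+$ denotes the join, and $K_{k-1}(m)$ is the complete $(k-1)$-partite graph with parts of order $m$.

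\begin{thm}[Burr and Faudree~\cite{BF}]
If $s(H)=1$, then all large trees are $H$-good if and only if $H\subseteq mK_2+K_{k-1}(m)$ for some $m$.
\end{thm}

For larger surplus, as far as we know, only particular families have been treated; Mi and Wang~\cite{MW} recently drew attention to this gap. Luo and Peng~\cite{LP} handled disjoint copies of a clique, and Zhang and Chen~\cite{ZC} extended their result from trees to sparse connected graphs. Huang, Zhang, and Chen then dealt with disjoint books~\cite{HZCbook} and with disjoint copies of the fan $F_b=K_1+bK_2$.

\begin{thm}[Huang, Zhang, and Chen~\cite{HZC}]\label{fan}
The star $K_{1,n-1}$ is $aF_b$-good for $n\ge\max\{12ab+2b,6ab^2\}$. For $n\ge161a^2b^4$, so is every connected graph with $n$ vertices and at most $n(1+1/(204ab^3+147ab^2))$ edges.
\end{thm}

For an arbitrary fixed $H$, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS85} proved that $r(T,H)=kn+o(n)$ for all trees $T$ of order $n$, and that large sparse connected graphs of suitably restricted maximum degree are $H$-good. For bipartite $H$, they obtained $r(T,H)=n+O(1)$ under a linear bound on the degrees~\cite{EFRS88}. Improving on Balla, Pokrovskiy, and Sudakov~\cite{BPS}, Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} showed that a tree of maximum degree $\Delta$ is $H$-good once $n\ge C_{\Delta,k}|H|$. For unrestricted degrees, Li~\cite{Li} recently proved that
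$$r(T,K_{m_1,\dots,m_{k+1}})\le k\bigl(r(T,K_{m_1,m_2})-1\bigr)+m_1$$
for fixed $m_1\le\dots\le m_{k+1}$ and all large trees $T$. This bound exceeds the one in \eqref{lower} whenever $k,m_1\ge2$. Thus the following problem remains.

\begin{pr}\label{problem}
Let $H$ be an arbitrary graph. Among the trees, or the sparse connected graphs, of a given large order, which has the largest Ramsey number against $H$? When are all of them $H$-good?
\end{pr}

The first question is the off-diagonal analog of the conjecture of Burr and Erd\H{o}s~\cite{BE} that the star maximizes $r(T,T)$. The second is the problem of Burr and Faudree without the restriction on the surplus.

Call $\alpha\in(0,1]$ \emph{admissible} for $H$ if there is a constant $c$ such that $r(F,H)\le c\,e(F)^{1/\alpha}$ for every graph $F$ without isolated vertices. The exponent $2/|H|$ is always admissible, since $r(F,K_m)\le(2e(F)+1)^{(m-1)/2}$ for $m\ge3$~\cite{ZC}. The exponent $1$ is admissible exactly when $H$ is Ramsey size linear in the sense of~\cite{EFRS93}. Our main result is as follows.

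\begin{thm}\label{mr}
Let $\alpha$ be admissible for $H$. There is $\epsilon>0$ such that every connected graph $G$ with $n\ge1/\epsilon$ vertices and at most $n+\epsilon n^{\alpha}$ edges satisfies
$$r(G,H)\le r(K_{1,n-1},H).$$
\end{thm}

Admissibility is also necessary. Suppose that the conclusion holds with $\epsilon\le1$, and let $F$ have $q$ edges and no isolated vertices. Then $F$ lies in a connected graph with $n=\lceil(2q/\epsilon)^{1/\alpha}\rceil$ vertices and at most $n+q$ edges. By Theorem~\ref{Chv}, $r(F,H)\le r(K_{1,n-1},H)\le|H|n=O(q^{1/\alpha})$.

Theorem~\ref{mr} answers the first question of Problem~\ref{problem}. Together with \eqref{lower}, it answers the second by a minimum degree criterion, which says precisely that $K_{1,n-1}$ is $H$-good.

\begin{cor}\label{char}
With $H,\alpha,\epsilon$ as in Theorem~\ref{mr} and $n$ large, the following are equivalent.

\noindent(1) Every tree of order $n$ is $H$-good.

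\noindent(2) Every connected graph with $n$ vertices and at most $n+\epsilon n^\alpha$ edges is $H$-good.

\noindent(3) Every graph of order $k(n-1)+s$ and minimum degree at least $(k-1)(n-1)+s$ contains $H$.
\end{cor}

Even when stars are not $H$-good, a sparse graph can fail to be $H$-good only if it is nearly a union of at most $s$ stars.

\begin{thm}\label{good}
Let $\alpha$ be admissible for $H$ and let $\eta>0$. There is $\epsilon>0$ with the following property. If $G$ is a connected graph with $n\ge1/\epsilon$ vertices and at most $n+\epsilon n^\alpha$ edges, and any $s$ vertices of $G$ are together adjacent to at most $(1-\eta)n$ leaves, then
$$r(G,H)=k(n-1)+s.$$
\end{thm}

In particular, the condition $\Delta(G)\le(1-\eta)n/s$ suffices. Section~\ref{section6} shows that $\Delta(G)\le n/(s-1)+2$ does not. For trees, the comparison with stars holds even when $H$ grows linearly with $n$.

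\begin{thm}\label{linear}
For every $k\ge1$ there is a constant $C$ with the following property. Let $\chi(H)=k+1$, and let $m_0\ge2$, $t\ge1$ and $n\ge C(m_0+t)$ be integers. If $r(K_{1,m-1},H)\le k(m-1)+t$ for all $m_0\le m\le n$, then every tree $T$ of order $n$ satisfies
$$r(T,H)\le k(n-1)+t.$$
\end{thm}

Take $t=s\le m_0$. If all stars of order at least $m_0$ are $H$-good, then so are all trees of order at least $2Cm_0$. Since a star is a tree, this determines the threshold for trees up to a factor depending only on $k$. For instance, by the first part of Theorem~\ref{fan}, all trees are $aF_b$-good from order $O(ab^2)$ onward, in place of $161a^2b^4$.

Our proofs follow the scheme of~\cite{HZC}, which rests on the trichotomy of~\cite{BEFRS82,ZC}. One embeds a smaller graph, and then lengthens a suspended path, applies Hall's theorem, or uses the center of a red star. The new feature is that the trichotomy is applied at a linear scale. An approximate embedding result is then enough to start each case, and such a result is available for every $H$.

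Section~\ref{section2} collects the tools. Theorems~\ref{mr}, \ref{good}, and~\ref{linear} are proved in Sections~\ref{section3}, \ref{section4}, and~\ref{section5}.

We use the following notation. A \emph{leaf} is a vertex of degree $1$, and its neighbor is a \emph{support vertex}. The red graph of a coloring is denoted by $R$, and in a colored complete graph, adjacency and degrees refer to $R$ unless blue is specified. For a vertex set $U$, we write $e_R(U)$ for the number of edges of $R[U]$, $N_R(U)$ for the union of the neighborhoods of its vertices, and $N_R[U]=U\cup N_R(U)$. Inessential floors and ceilings are omitted.

\section{Some Basic Lemmas}\label{section2}

Each theorem is proved by considering a sequence of counterexamples with $k$ fixed and $n\to\infty$. Asymptotic notation refers to this sequence, and an estimate stated for all members of a family is uniform over that family. We pass to subsequences without comment, so any given nonnegative quantity may be assumed to be either $o(n)$ or $\Omega(n)$.

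A graph is \emph{$\ell$-sparse} if it becomes a forest after at most $\ell$ edges are deleted. From now on, $\ell=o(n)$ and $G$ is a connected $\ell$-sparse graph of order $n$. We need two classical results.

\begin{lem}[Mader~\cite{Mader}]\label{mader}
A graph of average degree at least $4q$ has a $q$-connected subgraph.
\end{lem}

\begin{lem}[Erd\H{o}s and Stone~\cite{ES}; Simonovits~\cite{Sim}]\label{ESS}
Fix $H$ with $\chi(H)=k+1$. An $H$-free graph of order $N$ has at most $(1-1/k+o(1))N^2/2$ edges. If it has at least $(1-1/k-o(1))N^2/2$ edges, then it differs in $o(N^2)$ edges from a balanced complete $k$-partite graph.
\end{lem}

The next lemma is the trichotomy in the form we need. The counting is that of~\cite{BEFRS82,ZC}.

\begin{lem}\label{trichotomy}
For each fixed $h\ge1$, one of the following holds.

\noindent(1) For some even $L=o(n)$ with $L\to\infty$, there are disjoint paths of order $L$ in $G$ that consist of vertices of degree $2$ and together cover $\Omega(n)$ vertices.

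\noindent(2) For any $h$ vertices of $G$, there are $\Omega(n)$ leaves adjacent to none of them.

\noindent(3) Some $h$ vertices of $G$ are together adjacent to $n-o(n)$ leaves.
\end{lem}

\begin{proof}
Suppose that (2) and (3) fail. Then $G$ has $p=o(n)$ support vertices, and the connected graph $G'$ obtained by deleting all leaves has order $\Omega(n)$. Every leaf of $G'$ is a support vertex of $G$, and $\sum_v(d_{G'}(v)-2)<2\ell$. Hence the vertices of degree at least $3$ in $G'$ have degree sum at most $3(p+2\ell)$ in $G'$. Delete them and the support vertices from $G'$. The $\Omega(n)$ remaining vertices have degree $2$ in $G$ and can be partitioned into $c=o(n)$ paths. Cutting these into pieces of even order $L\sim\sqrt{n/c}$ wastes at most $cL=o(n)$ vertices.
\end{proof}

If $G'$ is obtained from $G$ by deleting some leaves, the \emph{weight} $w(u)$ of $u\in V(G')$ is the number of deleted leaves adjacent to $u$. The weight of a set is the sum of the weights of its vertices.

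\begin{lem}\label{hall}
Suppose that $G\not\subseteq R$ and that $\varphi$ embeds $G'$ in $R$. Then there is a nonempty set $S$ of vertices of positive weight such that
$$|\varphi(V(G'))\cup N_R(\varphi(S))|\le n-1-w(V(G')\setminus S).$$
In particular, if some vertex of $\varphi(S)$ has degree at least $n-d$, then $w(V(G')\setminus S)<d$.
\end{lem}

\begin{proof}
The deleted leaves cannot all be attached. By Hall's theorem~\cite{Hall}, some such set $S$ satisfies $|N_R(\varphi(S))\setminus\varphi(V(G'))|\le w(S)-1$. Now add $|G'|=n-w(V(G'))$ to both sides.
\end{proof}

We say that $R$ is \emph{$k$-dense} if $|R|=kn+o(n)$ and the following two conditions hold.

\vskip 2mm
\noindent(D1) $2e_R(U)\ge|U|^2/k-o(n^2)$ for all $U\subseteq V(R)$.

\noindent(D2) For all fixed $\beta,K>0$ and large $n$, every set of at least $\beta n$ vertices of $R$ contains a copy of every $\ell$-sparse graph of order at most $K(\ell+1)$.
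\vskip 2mm

\noindent If $|U|=\Omega(n)$, then by (D1), $R[U]$ has a subgraph of minimum degree at least $|U|/(2k)-o(n)$. A greedy embedding therefore gives a third property.

\vskip 2mm
\noindent(D3) If $|U|=\Omega(n)$, then $R[U]$ contains every forest of order at most $|U|/(3k)$.
\vskip 2mm

To use these properties, we adapt a standard way of cutting a tree into small pieces; compare~\cite{HP}.

\begin{lem}\label{cut}
Let $F$ be a connected $\ell$-sparse graph of order at most $n$, let $v\in V(F)$, and fix $\delta>0$. There is a set $Q\ni v$ of order $O(\ell+1)$ such that every component of $F-Q$ is a tree of order at most $\delta n$, joined to $Q$ by one or two edges. At most $|Q|$ components are joined by two edges.
\end{lem}

\begin{proof}
Root a spanning tree of $F$ at $v$. As long as possible, mark a lowest vertex whose subtree has more than $\delta n$ vertices, and cut off that subtree. This marks at most $1/\delta$ vertices. Also mark $v$ and the ends of the at most $\ell$ edges outside the spanning tree. Let $Q$ be the closure of the marked set under taking lowest common ancestors; this at most doubles its order. A component of $F-Q$ contains the parent of at most one vertex of $Q$, since otherwise it would contain the lowest common ancestor of two such vertices. Its only other edge to $Q$ joins its top vertex to the parent of that vertex.
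\end{proof}

We can now prove the approximate embedding result. For trees and a fixed complete multipartite $H$, Li~\cite{Li} obtained a related statement from the regularity lemma.

\begin{lem}\label{weak}
Let $R$ be $k$-dense, let $U\subseteq V(R)$, and let $F$ be a connected $\ell$-sparse graph of order at most $n$. Fix $0<\epsilon<1$, and call a vertex of $U$ \emph{large} if it has at least $|F|+\epsilon n$ neighbors in $U$. If there are $\Omega(n)$ large vertices, then $F\subseteq R[U]$. Moreover, any given $v\in V(F)$ can be mapped to any large vertex $x$ that has $\Omega(n)$ large neighbors.
\end{lem}

\begin{proof}
By (D1), such a vertex $x$ exists, so it suffices to prove the last assertion. By (D1) and Lemma~\ref{mader}, there is a set $X$ of at most $\epsilon n/2$ large neighbors of $x$ such that $R[X]$ is $\kappa n$-connected for some fixed $\kappa>0$. Decreasing $\kappa$, we may assume that $\kappa|R|\le\epsilon|X|/4$. Call a vertex \emph{linked} if it has at least $\kappa n$ neighbors in $X$. All vertices of $X\cup\{x\}$ are linked. Put $M=\lceil2/\kappa\rceil$.

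\begin{claim}\label{connect}
Any two distinct linked vertices $a,b$ are joined by a path with exactly $M$ inner vertices, all of which lie in $X$ and avoid a prescribed set of order $o(n)$.
\end{claim}

\begin{proof}
The graph $R[X\cup\{a,b\}]$ is $\kappa n$-connected, so by Menger's theorem it has $\kappa n$ internally disjoint $a$--$b$ paths. At most $n/M\le\kappa n/2$ of them have more than $M$ inner vertices. Hence, for some $1\le j\le M$, there are $\Omega(n)$ of them with exactly $j$ inner vertices, none in the prescribed set. By (D3), the neighbors of $a$ on these paths span a path of order $M-j+1$. Go from $a$ along this path, and continue to $b$ along the $a$--$b$ path through its last vertex.
\end{proof}

Apply Lemma~\ref{cut} with $\delta=\epsilon/(12k)$. If a component of $F-Q$ is joined to $Q$ by two edges, its \emph{spine} is the path within it that connects these edges. Add to $Q$ every spine of order at most $2M$, and call the other spines \emph{long}. We still have $|Q|=O(\ell+1)$. By (D2), we may embed $F[Q]$ in $X$. We then move $v$ to $x$.

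Next, treat the $O(\ell+1)$ long spines one at a time. Delete the first $M$ and the last $M$ vertices of the spine from its component, and let $F_0$ be the resulting tree that contains the rest of the spine. Let $W$ be the set of currently unused vertices of $U\setminus X$. There are at least $|X|\epsilon n/2$ edges between $X$ and $W$. At most $|R|\kappa n\le|X|\epsilon n/4$ of them end at vertices that are not linked, so $W$ has at least $\epsilon n/4$ linked vertices. Embed $F_0$ among these by (D3), and embed the $2M$ deleted vertices in $X$ by two applications of Claim~\ref{connect}. The claim applies because only $O(\ell+1)=o(n)$ vertices of $X$ are used up to the end of this stage.

What remains of $F$ consists of trees of order at most $\delta n$, each attached by one edge to a vertex whose image is large. That image always has at least $\epsilon n$ unused neighbors in $U$, and (D3) embeds the whole tree among them.
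\end{proof}

\begin{lem}\label{regular}
Let $R$ be $k$-dense and $G\not\subseteq R$.

\noindent(1) There is a set $V_0$ of $|R|-o(n)$ vertices, each of degree $n+o(n)$. In particular, $R[V_0]$ has minimum degree at least $n-o(n)$.

\noindent(2) If a vertex $v$ of $G$ is adjacent to $\Omega(n)$ leaves, then $\Delta(R)\le n-2$.
\end{lem}

\begin{proof}
By Lemma~\ref{weak}, for each fixed $\epsilon>0$ only $o(n)$ vertices have degree at least $(1+\epsilon)n$. By (D1), the average degree is at least $n-o(n)$. Hence $\sum_u|d_R(u)-n|=o(n^2)$, which gives (1).

For (2), suppose that $d_R(x)\ge n-1$. Obtain $F$ from $G$ by deleting the leaves adjacent to $v$. For $U=V(R)$ and a small fixed $\epsilon$, all vertices of $V_0\cup\{x\}$ are large. So Lemma~\ref{weak} embeds $F$ with $v$ mapped to $x$. At least $n-|F|$ neighbors of $x$ are unused, and they complete a copy of $G$, a contradiction.
\end{proof}

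A \emph{near-clique} is a set $A$ with $|A|\le n-1$ such that $R[A]$ has minimum degree $n-o(n)$. A set of $n+o(n)$ vertices spanning $n^2/2-o(n^2)$ edges becomes a near-clique after $o(n)$ suitable vertices are deleted.

\begin{lem}\label{twins}
Let $R$ be $k$-dense and $G\not\subseteq R$. Suppose that $|A|\le n$, $|S|=\Omega(n)$, and $\sum_{u\in S}|N_R(u)\setminus A|=o(n^2)$. Then $A$ contains a near-clique $A'$, and if $k\ge2$, then $R-A'$ is $(k-1)$-dense.
\end{lem}

\begin{proof}
Lemma~\ref{regular}(1) gives $|A|=n-o(n)$. The set $S\setminus A$ spans $o(n^2)$ edges, so it has order $o(n)$ by (D1). We may thus assume that $S\subseteq A$.

Suppose that $k\ge2$, and fix $\lambda>0$ with $\lambda|R|\le|S|$. Let $U\subseteq V(R)\setminus A$. By averaging, some $U'\subseteq U$ of order $\lambda|U|$ spans at most $\lambda^2e_R(U)$ edges. Applying (D1) to $U'$ together with $\lambda|U|/(k-1)$ vertices of $S$, we get
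$$2\lambda^2e_R(U)+\frac{\lambda^2|U|^2}{(k-1)^2}\ge\frac{k\lambda^2|U|^2}{(k-1)^2}-o(n^2).$$
Thus $2e_R(U)\ge|U|^2/(k-1)-o(n^2)$, and $R-A$ is $(k-1)$-dense.

For every $k\ge1$ we now have $2e(R-A)\ge(k-1)n^2-o(n^2)$. By Lemma~\ref{regular}(1), the degrees of the vertices outside $A$ sum to $(k-1)n^2+o(n^2)$. So only $o(n^2)$ edges leave $A$, and $2e_R(A)=n^2-o(n^2)$. Hence $A$ contains a near-clique $A'$. Restoring the $o(n)$ vertices of $A\setminus A'$ to $R-A$ affects neither (D1) nor (D2).
\end{proof}

\section{Proof of Theorem \ref{mr}}\label{section3}

We first treat long suspended paths. The lemma does not mention $H$, so it can be used again in Section~\ref{section5}.

\begin{lem}\label{paths}
Suppose that $G$ satisfies Lemma~\ref{trichotomy}(1), that $R$ is $k$-dense, and that $G\not\subseteq R$. Then there are disjoint sets $S_1,\dots,S_k,Z$, with no edge of $R$ between any two of them, such that $|S_i|=n-o(n)$ for all $i$ and $|Z|\ge|R|-k(n-1)$.
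\end{lem}

\begin{proof}
Let $P_1,\dots,P_q$ be the paths of order $L$. Then $qL=\Omega(n)$ and $q=o(n)$.

\begin{claim}\label{clique1}
$R$ has a near-clique whose deletion leaves a $(k-1)$-dense graph if $k\ge2$.
\end{claim}

\begin{proof}
Take $V_0$ from Lemma~\ref{regular}. Consider the graphs obtained from $G$ by replacing each $P_i$ with a path $P_i'$ of order between $L/2$ and $L$. The smallest of them has order $n-\Omega(n)$, so it lies in $R[V_0]$ by Lemma~\ref{weak}. Fix a copy in $R[V_0]$ of such a graph of maximum order, and let $A$ be its vertex set. Then $|A|\le n-1$, and we may assume that $|P_1'|<L$.

Fix $\beta>0$ and put $K=\lceil2k/\beta\rceil$. Call a vertex \emph{free} if it has at least $\beta n$ neighbors in $V_0\setminus A$. Among any $K$ free vertices, some two have $\Omega(n)$ common neighbors in $V_0\setminus A$. If these two lie on the same $P_i'$, then by (D3) the vertices between them can be replaced by a path in $V_0\setminus A$ of any order from $1$ to $L$.

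By maximality, $P_1'$ therefore has fewer than $K$ free vertices. As $\beta$ is arbitrary and $L\to\infty$, there is an edge $ab$ of $P_1'$ whose ends have $o(n)$ neighbors outside $A$. So all but $o(n)$ vertices of $A$ are common neighbors of $a$ and $b$.

Orient each $P_i'$. Suppose that some $P_i'$ with $i\ge2$ has $2K$ free vertices whose successors are common neighbors of $a$ and $b$. Take $K$ of them, no two consecutive, and reroute the segment between two of these through $V_0\setminus A$, keeping its length. This releases a common neighbor of $a$ and $b$. Inserting it between $a$ and $b$ contradicts maximality.

Hence $S=\bigcup_iV(P_i')$ contains at most $(2K+1)q+o(n)=o(n)$ free vertices. This holds for every fixed $\beta$, so Lemma~\ref{twins} applies to $A$ and $S$.
\end{proof}

Let $A$ now denote this near-clique, and let $d=o(n)$ be a positive integer such that $R[A]$ has minimum degree at least $n-d$. An \emph{ear} is a path of $R$ with both ends in $A$ and with one or three inner vertices, all outside $A$. Choose disjoint ears one by one, and let $A^+$ be the union of $A$ and the chosen ears. Stop when $|A^+|\ge n$ or no further ear is available. At most $d$ ears are chosen.

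\begin{claim}
$|A^+|\le n-1$.
\end{claim}

\begin{proof}
Suppose not; we embed $G$. Take $Q$ from Lemma~\ref{cut} with $F=G$ and $\delta=1$. Searching each component of $G-Q$ from a vertex adjacent to $Q$, we order $V(G)\setminus Q$ so that each vertex has at most two neighbors that lie in $Q$ or precede it.

In the paths $P_i$, choose disjoint subpaths of order $7$ avoiding $Q$: one for each ear, and $4d$ more. Call the middle vertices of these last $4d$ subpaths \emph{slots}. For each ear, map the middle three or five vertices of its subpath onto it. Embed $G[Q]$ in the unused part of $A$ by (D2). Then embed the remaining vertices other than the slots greedily in $A$, in the chosen order. Each of them has at most two embedded neighbors, and their images lie in $A$. These images exclude at most $2d$ vertices of $A$, while at least $|A^+|-(n-4d)\ge4d$ vertices of $A$ stay unused throughout. So the greedy embedding succeeds.

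Finally, take $4d$ unused vertices of $A$. Each slot can be mapped to all but at most $2d$ of them. The slots have disjoint neighborhoods, so each of these vertices can receive all but at most $d$ slots. Hall's theorem gives a perfect matching, and hence $G\subseteq R$, a contradiction.
\end{proof}

Thus no further ear is available. Let $A^-$ be obtained from $A$ by deleting the ends of the chosen ears. Every vertex outside $A^+$ has at most one neighbor in $A^-$. For each $u\in A^-$ with a neighbor outside $A^+$, choose such a neighbor $u'$. The vertices $u'$ are distinct, and no two of them have a common neighbor outside $A^+$, since this would give another ear. If $u'\in V_0$, then $u'$ has at least $n-o(n)$ neighbors outside $A^+$, so only $O(1)$ of the $u'$ lie in $V_0$. Hence there are only $o(n)$ vertices $u'$.

It follows that some $S_1\subseteq A^-$ of order $n-o(n)$ satisfies $N_R[S_1]\subseteq A^+$. If $k=1$, take $Z=V(R)\setminus A^+$. Otherwise $R-A^+$ is $(k-1)$-dense, and induction on $k$ supplies $S_2,\dots,S_k,Z$ in it.
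\end{proof}

\begin{lem}\label{key}
Fix $H$, put $h=|H|$, and let $\alpha$ be admissible for $H$. Suppose that $\ell=o(n^\alpha)$ and $k(n-1)+s\le N\le kn+o(n)$. If a coloring of $K_N$ has no red $G$ and no blue $H$, then $R$ is $k$-dense, some $h$ vertices of $G$ are together adjacent to $n-o(n)$ leaves, and $\Delta(R)\le n-2$.
\end{lem}

\begin{proof}
Lemma~\ref{ESS} gives (D1). An $\ell$-sparse graph $F$ of order $O(\ell+1)$ lies in a graph with $O(\ell+1)$ edges and no isolated vertices. So $r(F,H)=O((\ell+1)^{1/\alpha})=o(n)$, which gives (D2). Note that $H$ is a subgraph of the complete $(k+1)$-partite graph $K_{s,h,\dots,h}$. We go through the alternatives of Lemma~\ref{trichotomy}.

\vskip 2mm
\noindent\textbf{Case 1.} Long suspended paths cover $\Omega(n)$ vertices of $G$.
\vskip 2mm

In Lemma~\ref{paths} we have $|Z|\ge s$. Thus there is a blue $K_{s,h,\dots,h}$, a contradiction.

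\vskip 2mm
\noindent\textbf{Case 2.} For any $h$ vertices of $G$, there are $\Omega(n)$ leaves adjacent to none of them.
\vskip 2mm

We apply Hall's theorem repeatedly, in the manner of~\cite{EFRS85,BPS}. We construct sets $W_0\supseteq\dots\supseteq W_k$ with $|W_i|=(k-i)(n-1)+s$, and $h$-sets $S_i\subseteq W_{i-1}\setminus W_i$, such that all edges between $S_i$ and $W_i$ are blue. Then $S_1,\dots,S_k,W_k$ form a blue $K_{s,h,\dots,h}$, a contradiction.

Choose $W_0$ arbitrarily, and suppose that $W_i$ has been found, where $i<k$. It contains no blue $K_{k-i+1}(h)$, since together with $S_1,\dots,S_i$ this would give a blue $H$. So $R[W_i]$ is $(k-i)$-dense by Lemma~\ref{ESS}. Let $G'$ be obtained from $G$ by deleting all leaves. As $|G'|=n-\Omega(n)$, Lemmas~\ref{regular}(1) and~\ref{weak} embed $G'$ on vertices of degree $n+o(n)$ in $R[W_i]$. The set $S$ given by Lemma~\ref{hall} in $R[W_i]$ is adjacent to all but $o(n)$ leaves of $G$, so $|S|>h$. Let $S_{i+1}$ consist of the images of $h$ vertices of $S$. Then $|N_R[S_{i+1}]\cap W_i|\le n-1$, and we choose $W_{i+1}$ inside $W_i\setminus N_R[S_{i+1}]$.

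\vskip 2mm
\noindent\textbf{Case 3.} Some $h$ vertices of $G$ are together adjacent to $n-o(n)$ leaves.
\vskip 2mm

One of them is adjacent to $\Omega(n)$ leaves, so $\Delta(R)\le n-2$ by Lemma~\ref{regular}(2).
\end{proof}

We now prove Theorem~\ref{mr}. If it fails, then letting $\epsilon\to0$ gives a sequence of counterexamples $G$ with $n\to\infty$ and $\ell=e(G)-n+1=o(n^\alpha)$. Put $N=r(K_{1,n-1},H)$. By \eqref{lower}, $N\ge k(n-1)+s$. Some coloring of $K_{N-1}$ has no blue $H$ and has all red degrees at most $n-2$, so Lemma~\ref{ESS} gives $N\le kn+o(n)$. Since $r(G,H)>N$, some coloring of $K_N$ has no red $G$ and no blue $H$. By Lemma~\ref{key}, it has no red $K_{1,n-1}$ either. This contradicts the choice of $N$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{good}}\label{section4}

Suppose that the theorem fails for some $H,\alpha,\eta$. In view of \eqref{lower}, we get a sequence of counterexamples $G$ with $\ell=o(n^\alpha)$, and colorings of $K_N$, where $N=k(n-1)+s$, with no red $G$ and no blue $H$. Put $h=|H|$, and let $G'$ be obtained from $G$ by deleting all leaves.

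By Lemma~\ref{key}, $R$ is $k$-dense, $\Delta(R)\le n-2$, and some $h$ vertices of $G'$ have total weight $n-o(n)$. Thus $|G'|=o(n)$. Any $s$ vertices have total weight at most $(1-\eta)n$, so there are $s+1$ vertices $v_0,\dots,v_s$, each of weight $\Omega(n)$.

The blue graph has minimum degree at least $N-n+1$, so Lemma~\ref{ESS} gives disjoint near-cliques $A_1,\dots,A_k$. Since $\Delta(R)\le n-2$, each vertex of $A_i$ has $o(n)$ red neighbors outside $A_i$.

The idea is to map $v_0,\dots,v_s$ to a random $(s+1)$-tuple in some $A_i$. There are far more such tuples than $s$-sets, so an obstruction to one tuple is shared by many others. This will produce a blue $H$.

\begin{claim}\label{tuple}
If $\{x_0,\dots,x_s\}\subseteq A_i$ induces a red $K_{s+1}$, then $|N_R[\{x_0,\dots,x_s\}]|\le n-1$.
\end{claim}

\begin{proof}
The common neighborhood of $x_0,\dots,x_s$ in $A_i$ is a near-clique, so it contains $G'$ by Lemma~\ref{weak}. Move each $v_j$ to $x_j$ and apply Lemma~\ref{hall}. The vertices outside $S$ have total weight $o(n)$, so $S$ contains every $v_j$. The claim follows.
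\end{proof}

Put $q=h^{s+1}$, and fix $\beta>0$ with $3\beta k^2s(s+1)q<1/2$. Let $E$ be the set of vertices that have at least $\beta n$ blue neighbors in every $A_i$.

\begin{claim}\label{bounded}
$|E|=O(1)$.
\end{claim}

\begin{proof}
Suppose that $E$ has a subset $E'$ of order $K=\lceil4s/\beta^k\rceil$. Choose $a_i\in A_i$ independently and uniformly for $1\le i\le k$. The expected number of vertices of $E'$ joined in blue to all of $a_1,\dots,a_k$ is at least $K\beta^k/2\ge2s$. So with probability at least $s/K$ there are at least $s$ of them. Hence some $s$ vertices of $E'$ have $\Omega(n)$ common blue neighbors in every $A_i$. Choosing $h$ of these neighbors from each $A_i$ in turn, we greedily obtain a blue $K_{s,h,\dots,h}$, a contradiction.
\end{proof}

Partition the vertices outside $E$ into $V_1,\dots,V_k$ so that each vertex of $V_i$ has fewer than $\beta n$ blue neighbors in $A_i$. Then $A_i\subseteq V_i$. As $\Delta(R)\le n-2$, each vertex of $V_i$ has at most $2\beta n$ red neighbors outside $A_i$.

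Fix an ordering of the vertices. For $\mathbf x\in A_i^{s+1}$, let $B(\mathbf x)$ be the set of vertices joined in blue to every entry of $\mathbf x$. The \emph{trace} of $\mathbf x$ consists of $B(\mathbf x)\cap E$ and the first $s$ vertices of $B(\mathbf x)\cap V_i$, or all of them if there are fewer than $s$. By Claim~\ref{bounded}, there are $O(n^s)$ traces.

Independently for each $i$, choose $\mathbf x_i^1\in A_i^{s+1}$ uniformly. Then choose $\mathbf x_i^2,\dots,\mathbf x_i^q$ independently and uniformly among the tuples in $A_i^{s+1}$ with the same trace. Let $S_i$ be the set of all entries of these $q$ tuples, and let $Y_i$ be the part of their common trace in $V_i$.

Each $\mathbf x_i^j$ is uniform on $A_i^{s+1}$. The probability that two given ones coincide is the number of traces divided by $|A_i|^{s+1}$, which is $o(1)$. If all $q$ tuples are distinct, then $|S_i|\ge h$. So with probability $1-o(1)$, every $S_i$ has order at least $h$, every $\mathbf x_i^1$ induces a red $K_{s+1}$, and all edges between different sets $S_i$ are blue.

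For $j\ne i$, the set $Y_i$ is independent of the tuples chosen in $A_j$. Hence the probability of a red edge between $Y_i$ and $S_j$ for some $i\ne j$ is at most $3\beta k^2s(s+1)q<1/2$. Fix an outcome with the preceding three properties and no such edge.

Let $Y_0$ be the set of vertices of $E$ lying in all $k$ traces, and put $Y=Y_0\cup\dots\cup Y_k$. Every vertex of $Y$ is joined in blue to all of $S_1\cup\dots\cup S_k$. There is no blue $H$, so $|Y|\le s-1$. In particular, $Y_i=B(\mathbf x_i^1)\cap V_i$ for every $i\ge1$, and therefore $\bigcap_iB(\mathbf x_i^1)\subseteq Y$. However, Claim~\ref{tuple} gives
$$\Bigl|\bigcap_{i=1}^kB(\mathbf x_i^1)\Bigr|\ge N-k(n-1)=s.$$
This contradiction proves Theorem~\ref{good}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{linear}}\label{section5}

Suppose that the theorem fails for some $k$. Letting $C\to\infty$, we get a sequence of counterexamples with $m_0+t=o(n)$, in which $H$ may vary. Put $N=k(n-1)+t$, and take a coloring of $K_N$ with no red $T$ and no blue $H$. We use the earlier lemmas with $G=T$ and $\ell=0$. Note that $|H|\le r(K_{1,m_0-1},H)=o(n)$, and that $t\ge s$ by \eqref{lower}. The hypothesis gives the following.

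\vskip 2mm
\noindent$(*)$ If $m_0\le m\le n$ and $|U|\ge k(m-1)+t$, then $\Delta(R[U])\ge m-1$.
\vskip 2mm

\noindent Hence $\Delta(R[U])\ge|U|/k-o(n)$ for every nonempty $U$. Repeatedly deleting a vertex of maximum degree and adding up the deleted edges gives (D1). Since $\ell=0$, (D2) follows from (D3). Thus $R$ is $k$-dense.

If $T$ satisfies Lemma~\ref{trichotomy}(1), then Lemma~\ref{paths} gives a blue $H$. So $T$ has at least $\eta n$ leaves for some fixed $\eta>0$. Let $T'$ be obtained by deleting all leaves. By $(*)$, $\Delta(R)\ge n-1$, so Lemma~\ref{regular}(2) shows that every vertex of $T'$ has weight $o(n)$.

We cannot argue as in Case 2 of Lemma~\ref{key}, because $T$ may have fewer than $|H|$ support vertices. Instead, we first find $k$ near-cliques, and then use $(*)$ many times to obtain centers for several support vertices at once.

Root $T'$ at a vertex $c$ such that each component of $T'-c$ has at most half of the total weight. List these components in order of decreasing weight, and assign them alternately to two forests. Each forest has weight at least $(w(V(T'))/2-w(c))/2\ge\eta n/5$. Name them $T_1$ and $T_2$, so that $T_1$ contains no more support vertices of $T$ than $T_2$ does.

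\begin{claim}
$R$ has disjoint near-cliques $A_1,\dots,A_k$.
\end{claim}

\begin{proof}
Take $V_0$ from Lemma~\ref{regular}, and let $R[V_0]$ have minimum degree at least $n-d$, where $0<d=o(n)$. Since $|T'|\le(1-\eta)n$, there is a greedy embedding $\varphi$ of $T'$ in $R[V_0]$. Take $S$ from Lemma~\ref{hall}, and put $A=N_R[\varphi(S)]$, so that $|A|\le n-1$. Let $W$ be the set of vertices with at most $d$ neighbors outside $A$.

Suppose that $|W|<\eta n/2$. Then there is a greedy embedding $\varphi'$ of $T'$ that agrees with $\varphi$ on $c$ and $T_1$ and maps $T_2$ into $V_0\setminus W$. Define $S'$ and $A'$ for $\varphi'$ in the same way. Each of $S$ and $S'$ misses weight less than $d$, so there are $y\in V(T_1)\cap S\cap S'$ and $z\in V(T_2)\cap S'$. Now $N_R(\varphi(y))\subseteq A\cap A'$, and hence $|A'\setminus A|\le d$. Since $N_R(\varphi'(z))\subseteq A'$, we get $\varphi'(z)\in W$, a contradiction.

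Thus $|W|\ge\eta n/2$, and Lemma~\ref{twins}, applied to $A$ and $W$, gives a near-clique $A_1$. If $k\ge2$, then $R-A_1$ is $(k-1)$-dense, and we repeat the argument there.
\end{proof}

\begin{claim}\label{belong}
Every vertex $x$ of degree at least $n-o(n)$ is adjacent to all but $o(n)$ vertices of some $A_i$.
\end{claim}

\begin{proof}
The near-cliques cover all but $o(n)$ vertices. So if the claim fails, we may assume that $x$ has at least $\beta n$ neighbors in each of $A_1$ and $A_2$, for some fixed $\beta>0$. We use both near-cliques, an idea that also appears in~\cite{MPY,Li}.

Map $c$ to $x$. For $i=1,2$, take the $\beta n$ heaviest components of $T_i$, or all of them if there are fewer. Their total weight is $\Omega(n)$. Map their roots to neighbors of $x$ in $A_i$. Map the roots of the other components to further neighbors of $x$ in $A_1\cup\dots\cup A_k$. Embed each component greedily in the near-clique containing the image of its root.

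The set $S$ from Lemma~\ref{hall} misses only weight $o(n)$, so its image meets both $A_1$ and $A_2$. This image therefore has at least $2n-o(n)$ neighbors, contrary to that lemma.
\end{proof}

From now on, let $d=o(n)$ be such that every $R[A_i]$ has minimum degree at least $n-d$. Let $p$ be the number of support vertices of $T$ in $T_1$. All weights are $o(n)$, so $p\to\infty$. Put $J=\lceil\theta p\rceil$, where $\theta=\max\{p^{-1/2},(d/n)^{1/2}\}$. Then
\begin{equation}\label{J}
J\to\infty,\qquad J=o(p),\qquad d=o(Jn/p).
\end{equation}

We build disjoint sets $D_1,\dots,D_k$ in $J$ rounds, adding one vertex to each set in each round. At the start of round $j$, exactly $k(n-j)+t$ vertices are unchosen. By $(*)$ with $m=n-j+1$, one of them, $x_j$, has at least $n-j$ unchosen neighbors. By Claim~\ref{belong}, $x_j$ is adjacent to all but $o(n)$ vertices of some $A_i$. Add $x_j$ to $D_i$, and for each $i'\ne i$ add another unchosen vertex of $A_{i'}$ to $D_{i'}$.

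We may assume that $D=D_1$ contains at least $J/k$ of the vertices $x_j$. Let $X$ be the set of these vertices. If $x_j\in X$, then the first $j$ vertices of $D$ are distinct from the $n-j$ neighbors of $x_j$ found in round $j$. Hence
\begin{equation}\label{credit}
|D\cup N_R(x)|\ge n\quad\text{for every }x\in X.
\end{equation}

Let $A$ be the set of vertices of $A_1\setminus D$ adjacent to at least half of $X$. There are $o(n|X|)$ nonadjacent pairs between $X$ and $A_1$, so $|A|=n-o(n)$. Every vertex of $A\cup D$ is adjacent to all but $o(n)$ vertices of $A$.

Take the heavier class of a proper $2$-coloring of $T_1$. Let $I$ consist of its $\lfloor|X|/2\rfloor$ heaviest support vertices, or all of them if there are fewer. Then $I$ is independent, and by \eqref{J},
\begin{equation}\label{heavy}
w(I)\ge\frac{\lfloor|X|/2\rfloor}{p}\cdot\frac{\eta n}{10}>d.
\end{equation}

We embed $T'$ greedily, each vertex after its parent, starting with $c$ in $A$. At most $(1-\eta)n$ vertices of $A$ will be used, so any two vertices of $A\cup D$ always have an unused common neighbor in $A$.

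First embed $T_1$, mapping $I$ into $X$ and all other vertices into $A$. This is possible because the parent of a vertex of $I$ is mapped into $A$, where it has at least $|I|$ neighbors in $X$. Next embed $T_2$ into $A$. Whenever we reach a support vertex $u$ while some $y\in D$ is unused, choose the image of $u$ to be adjacent to $y$ as well, and map one leaf of $T$ at $u$ to $y$. Since $T_2$ contains at least $p\ge|D|$ support vertices, all of $D$ is eventually used.

Let $\varphi$ be the resulting embedding of $T'$ together with these leaves, and apply Lemma~\ref{hall} to it. The weights on $I$ are unchanged. The image of $\varphi$ contains $D$, so \eqref{credit} shows that $\varphi(S)\cap X=\emptyset$. Hence $S\cap I=\emptyset$ and $\varphi(S)\subseteq A$. The last assertion of Lemma~\ref{hall} now gives $w(I)<d$, contrary to \eqref{heavy}. This proves Theorem~\ref{linear}. \hfill$\blacksquare$

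\section{Concluding Remark}\label{section6}

The degree bound $(1-\eta)n/s$ that follows from Theorem~\ref{good} is close to best possible. Let $s\ge2$ and $H=K_{s,2s^2}$. Color each edge of $K_{n+s-1}$ blue independently with probability $n^{-2/(2s-1)}$, and red otherwise. The expected number of blue copies of $H$ is $O(n^{-s/(2s-1)})$. Any $s-1$ vertices have $\Theta(n^{1/(2s-1)})$ common blue neighbors in expectation, so by Chernoff's bound, with high probability all such sets have at least $s$. Hence no large tree with exactly $s-1$ non-leaf vertices is $H$-good, and some of these trees have maximum degree at most $n/(s-1)+2$.

Our arguments do not give explicit values of $\epsilon$ and $C$. Also, Corollary~\ref{char} is a minimum degree criterion, whereas Burr and Faudree gave an explicit host graph for $s=1$. We do not know whether $C$ can be made independent of $k$, or whether Theorem~\ref{linear} extends from trees to sparse graphs.

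\end{document}
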